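\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{On the Mayer series for Lennard-Jones type potentials:\\
a proof by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Morais--Procacci--Scoppola bound on the Mayer
coefficients of a continuous gas, and of the stronger Procacci--Yuhjtman bound.
Once the stability constant is written as the energy of a loop at each vertex,
the required tree graph inequality follows by induction on the number of edges.
No interpolation formula, partition scheme or minimum spanning tree is needed.
\end{abstract}

\section{Introduction}

The pressure of a dilute classical gas is given by the Mayer series, a power
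series in the fugacity whose $n$-th coefficient is a sum over the connected graphs
on $n$ vertices. There are too many such graphs for a term by term estimate to give
convergence, so cancellations have to be found. In 1963 Penrose \cite{Pe63} and
Ruelle \cite{Ru63} proved convergence for all stable and tempered pair potentials by
means of the Kirkwood--Salsburg equations. Most later estimates rest on a
\emph{tree graph inequality}, which bounds the sum over connected graphs by a sum
over trees.

Two methods have been the main source of such inequalities. The first, due to
Penrose \cite{Pe67}, uses a partition scheme: a division of the set of connected
graphs into Boolean intervals, one for each tree. The second is the interpolation
formula of Brydges and Federbush \cite{BF}, suited to absolutely integrable
potentials and adapted to hard cores in \cite{Pr,PU}. Morais, Procacci and Scoppola
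\cite{MPS} extended the second method to the sum of a repulsive potential and a
stable integrable one, a class introduced to cover Lennard-Jones type interactions.
Their main result is Theorem \ref{MPS} below.

Procacci and Yuhjtman \cite{PY} then returned to the first method and obtained a
stronger bound, valid for every stable and tempered potential. Their argument, in
the streamlined form given by Ueltschi \cite{Ue}, is the simplest route to Theorem
\ref{MPS} that we know in the literature. It has three steps. One shows that the
connected graphs with a given minimum spanning tree form a Boolean interval. One
sums over each interval to get Penrose's identity. Finally, for each tree, one bounds
the energy of the leftover edges by cutting the tree into its attractive subtrees
and comparing the edges inside and between them.

In this paper the three steps are replaced by one induction (Theorem \ref{TG}). We
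attach to each vertex a loop whose energy is the stability constant. Stability then
says that no set of vertices has negative energy. This property survives when two
vertices are glued, and when the non-loop edge of least energy is deleted. These are
exactly the operations which occur in the deletion-contraction identity, and the
inequality follows at once.

Only the proof is claimed as new, and several of its ingredients are borrowed. The
deletion-contraction identity for the connected sum is classical; see Scott and
Sokal \cite[Section 2.2]{SS}. The idea of treating the edges of least energy first
is from \cite{PY}, and unfolding our induction completely would reproduce the
partition scheme used in \cite{PY,Ue}. The factorization $e^{u}-1=e^{u}(1-e^{-u})$
for an attractive edge is used in \cite{PY}, where it is credited to earlier work of
Procacci. What we add is an induction hypothesis that carries stability along the
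recursion, so that the scheme never has to be constructed or analyzed.

\section{Notations and Results}

We write $[n]=\{1,\dots,n\}$. The sets of connected simple graphs and of trees with
vertex set $[n]$ are $G_n$ and $T_n$, and $E_g$ is the edge set of $g$. We use the
convention $e^{-\infty}=0$.

\subsection{The continuous gas and its Mayer coefficients}

Consider identical particles in a cube $\Lambda\subset\R^d$ of volume $|\Lambda|$, at
inverse temperature $\beta>0$ and fugacity $\lambda$. They interact through a
measurable pair potential $V(|x|)$ with values in $(-\infty,+\infty]$.

\begin{defi}
The potential $V$ is \emph{stable} if, for some $B\ge0$,
\begin{equation}\label{stab}
\sum_{1\le i<j\le N}V(|x_i-x_j|)\ge -BN
\qquad\text{for all $N\ge1$ and all $x_1,\dots,x_N\in\R^d$.}
\end{equation}
The least such $B$ is its \emph{stability constant}. It is \emph{tempered} if
$\int_{|x|\ge r_0}|V(|x|)|\,dx<\infty$ for some $r_0\ge 0$.
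\end{defi}

The Mayer series is the expansion $\sum_{n\ge1}C_n(\beta,\Lambda)\lambda^n$ of
$|\Lambda|^{-1}\log\Xi_\Lambda$, where $\Xi_\Lambda$ is the grand canonical partition
function (see \cite{Ru}). Its coefficients are $C_1=1$ and
\begin{equation}\label{Cn}
C_n(\beta,\Lambda)=\frac1{|\Lambda|\,n!}\int_{\Lambda^n}
\sum_{g\in G_n}\prod_{\{i,j\}\in E_g}\bigl(e^{-\beta V(|x_i-x_j|)}-1\bigr)
\,dx_1\cdots dx_n .
\end{equation}
The following is the main estimate of \cite{PY}. We shall prove it, not assume it.

\begin{teo}[Procacci--Yuhjtman]\label{PY}
Let $V$ be stable and tempered, with stability constant $B$. Then for all $n\ge1$
\begin{equation}\label{bPY}
|C_n(\beta,\Lambda)|\le e^{\beta Bn}\,n^{n-2}\,\frac{[\hat C(\beta)]^{n-1}}{n!},
\qquad
\hat C(\beta)=\int_{\R^d}\bigl(1-e^{-\beta|V(|x|)|}\bigr)\,dx .
\end{equation}
\end{teo}

\subsection{Results}

Our aim is a self-contained proof of \cite[Theorem 4]{MPS}, which reads as follows.

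\begin{teo}[Morais--Procacci--Scoppola]\label{MPS}
Let $V=\Phi_1+\Phi_2$, where $\Phi_1$ is non-negative and tempered, and $\Phi_2$ is
absolutely integrable and stable with stability constant $\tilde B$. Then for all
$n\ge1$
\begin{equation}\label{bMPS}
|C_n(\beta,\Lambda)|\le e^{\beta\tilde Bn}\,n^{n-2}\,
\frac{[\tilde C(\beta)]^{n-1}}{n!},
\end{equation}
where
\[
\tilde C(\beta)=\int_{\R^d}
\Bigl[\,\bigl|e^{-\beta\Phi_1(|x|)}-1\bigr|+\beta\,|\Phi_2(|x|)|\,\Bigr]dx .
\]
Hence the Mayer series converges absolutely, uniformly in $\Lambda$, for every
complex $\lambda$ with
\begin{equation}\label{rad}
|\lambda|<\frac1{e^{\beta\tilde B+1}\,\tilde C(\beta)} .
\end{equation}
\end{teo}

\noindent{\bf Remark.} Both $\hat C(\beta)$ and $\tilde C(\beta)$ are finite, by
temperedness and the bound $1-e^{-u}\le\min\{1,u\}$ for $u\ge0$. Hard cores are
allowed throughout and need no separate treatment.

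\medskip
Section \ref{alg} proves the tree graph inequality, and Section \ref{fin} integrates
it to obtain both theorems. The only result we quote is Cayley's formula
$|T_n|=n^{n-2}$.

\section{Algebraic tree graph inequality}\label{alg}

\subsection{Pair interactions on graphs with loops}

In this section a graph $G$ is finite, has at least one vertex, and may have loops
and parallel edges. An edge that is not a loop is called a \emph{link}. Each edge
$\ell$ carries an energy $V_\ell\in(-\infty,+\infty]$. We put
\[
K(G)=\sum_{A\text{ connected}}\ \prod_{\ell\in A}\bigl(e^{-V_\ell}-1\bigr),
\qquad
T(G)=\sum_{A\text{ tree}}\ \prod_{\ell\in A}\bigl(1-e^{-|V_\ell|}\bigr),
\]
where $A$ runs over the sets of edges that form, respectively, a connected graph or
a tree on the whole vertex set of $G$.

\begin{defi}\label{zs}
The \emph{energy} of a set $X$ of vertices is the sum of $V_\ell$ over the edges with
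both ends in $X$, loops included. The graph is \emph{$0$-stable} if every set of
vertices has non-negative energy.
\end{defi}

\subsection{The deletion-contraction identities}

Let $G-\ell$ be $G$ with the edge $\ell$ deleted. If $\ell$ is a link, let
$G\circ\ell$ and $G/\ell$ be the graphs obtained from $G$ and from $G-\ell$,
respectively, by gluing the two ends of $\ell$ into one vertex. Gluing keeps all
edges and their energies. Thus $G\circ\ell$ is $G/\ell$ with $\ell$ put back as a loop.

A loop does not affect connectedness and lies in no tree. Hence
\begin{equation}\label{loop}
\text{adding a loop of energy $u$ multiplies $K$ by $e^{-u}$ and leaves $T$
unchanged.}
\end{equation}
If $\ell$ is a link, a set $A\ni\ell$ is connected (or a tree) in $G$ exactly when
$A\setminus\{\ell\}$ is so in $G/\ell$. Separating the terms with $\ell\notin A$ from
those with $\ell\in A$ gives
\begin{align}
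K(G)&=K(G-\ell)+\bigl(e^{-V_\ell}-1\bigr)\,K(G/\ell),\label{dcK}\\
T(G)&=T(G-\ell)+\bigl(1-e^{-|V_\ell|}\bigr)\,T(G/\ell).\label{dcT}
\end{align}

\subsection{The tree graph inequality by induction}

\begin{teo}\label{TG}
If $G$ is $0$-stable, then $|K(G)|\le T(G)$.
\end{teo}

\noindent{\bf Proof.} We use induction on the number of links. Suppose there are
none. If $G$ has several vertices, then $K(G)=T(G)=0$. If it has only one, then
$0\le K(G)=e^{-\sum_\ell V_\ell}\le1=T(G)$ by \eqref{loop} and $0$-stability.

Otherwise let $\ell$ be a link of least energy. Then $G-\ell$ is $0$-stable. Indeed,
if $V_\ell<0$, deleting $\ell$ can only raise energies. If $V_\ell\ge0$, all links have
non-negative energy, and so do the loops at any one vertex $x$ taken together
(take $X=\{x\}$). Gluing also preserves $0$-stability, because a set of vertices of
the glued graph has the same energy as its preimage. So the induction hypothesis
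applies to $G-\ell$, $G/\ell$ and $G\circ\ell$.

By \eqref{loop} we have $K(G\circ\ell)=e^{-V_\ell}K(G/\ell)$ and
$T(G\circ\ell)=T(G/\ell)$. Therefore
\[
\bigl|(e^{-V_\ell}-1)K(G/\ell)\bigr|
=\bigl(1-e^{-|V_\ell|}\bigr)\times
\left\{\begin{array}{ll}
|K(G/\ell)| & \text{if }V_\ell\ge0\\[2pt]
|K(G\circ\ell)| & \text{if }V_\ell<0
\end{array}\right\}
\le\bigl(1-e^{-|V_\ell|}\bigr)\,T(G/\ell).
\]
Add $|K(G-\ell)|\le T(G-\ell)$ and use \eqref{dcK} and \eqref{dcT}. \hfill$\Box$

\medskip
\noindent{\bf Remark.} The choice of $\ell$ matters. A triangle with energies
$-1,-1,+\infty$ and a loop of energy $1/2$ at each vertex is $0$-stable, but ceases
to be so when its repulsive link is deleted.

\section{Proof of Theorems \ref{PY} and \ref{MPS}}\label{fin}

\subsection{Proof of Theorem \ref{PY}}

The case $n=1$ is trivial. Fix $n\ge2$ and $x_1,\dots,x_n\in\Lambda$. Let $G$ be the
complete graph on $[n]$ with energies $V_{ij}=\beta V(|x_i-x_j|)$, together with a
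loop of energy $\beta B$ at each vertex. By \eqref{stab}, $G$ is $0$-stable. By
\eqref{loop}, the loops contribute a factor $e^{-\beta Bn}$ to $K(G)$. So Theorem
\ref{TG} reads
\begin{equation}\label{tgi}
\Bigl|\sum_{g\in G_n}\prod_{\{i,j\}\in E_g}\bigl(e^{-V_{ij}}-1\bigr)\Bigr|
\le e^{\beta Bn}\sum_{\tau\in T_n}\prod_{\{i,j\}\in E_\tau}
\bigl(1-e^{-|V_{ij}|}\bigr).
\end{equation}
For each $\tau$, integrate the last product over $\Lambda^n$ by removing one leaf at
a time. Each of the $n-1$ leaves removed gives a factor at most $\hat C(\beta)$, and
the remaining vertex gives $|\Lambda|$. Since there are $n^{n-2}$ trees,
\eqref{bPY} follows from \eqref{Cn}. \hfill$\Box$

\subsection{Proof of Theorem \ref{MPS}}

The potential $V$ is tempered, and since $V\ge\Phi_2$ it is stable with
$B\le\tilde B$. For $a\in[0,+\infty]$ and $b\in(-\infty,+\infty]$ we have
\[
1-e^{-|a+b|}\le 1-e^{-a-|b|}
=(1-e^{-a})+e^{-a}\bigl(1-e^{-|b|}\bigr)\le|e^{-a}-1|+|b| .
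\]
Taking $a=\beta\Phi_1(|x|)$ and $b=\beta\Phi_2(|x|)$ and integrating, we get
$\hat C(\beta)\le\tilde C(\beta)$. Hence \eqref{bPY} implies \eqref{bMPS}. Finally,
$n^n/n!\le e^n$ gives
\[
|C_n(\beta,\Lambda)\,\lambda^n|\le\frac{e^{\beta\tilde B+1}|\lambda|}{n^2}
\Bigl(e^{\beta\tilde B+1}\,\tilde C(\beta)\,|\lambda|\Bigr)^{n-1}.
\]
The right-hand side does not depend on $\Lambda$ and is summable under \eqref{rad}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BF} D.~Brydges and P.~Federbush, \emph{A new form of the Mayer expansion in
classical statistical mechanics}, J. Math. Phys. {\bf 19} (1978), 2064.

\bibitem{MPS} T.~Morais, A.~Procacci and B.~Scoppola, \emph{On Lennard-Jones type
potentials and hard-core potentials with an attractive tail}, J. Stat. Phys.
{\bf 157} (2014), 17; arXiv:1407.0079.

\bibitem{Pe63} O.~Penrose, \emph{Convergence of fugacity expansions for fluids and
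lattice gases}, J. Math. Phys. {\bf 4} (1963), 1312.

\bibitem{Pe67} O.~Penrose, \emph{Convergence of fugacity expansions for classical
systems}, in: Statistical Mechanics: Foundations and Applications (T.~A.~Bak, ed.),
Benjamin, New York, 1967.

\bibitem{PU} S.~Poghosyan and D.~Ueltschi, \emph{Abstract cluster expansion with
applications to statistical mechanical systems}, J. Math. Phys. {\bf 50} (2009),
053509.

\bibitem{Pr} A.~Procacci, \emph{Abstract polymer models with general pair
interactions}, arXiv:0707.0016; Erratum and Addendum, J. Stat. Phys. {\bf 135}
(2009), 779.

\bibitem{PY} A.~Procacci and S.~A.~Yuhjtman, \emph{Convergence of Mayer and virial
expansions and the Penrose tree-graph identity}, Lett. Math. Phys. {\bf 107} (2017),
31; arXiv:1508.07379.

\bibitem{Ru63} D.~Ruelle, \emph{Correlation functions of classical gases}, Ann. Phys.
{\bf 25} (1963), 109.

\bibitem{Ru} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin,
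New York, 1969.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, \emph{The repulsive lattice gas, the
independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. {\bf 118}
(2005), 1151; arXiv:cond-mat/0309352.

\bibitem{Ue} D.~Ueltschi, \emph{An improved tree-graph bound}, arXiv:1705.05353 (2017).

\end{thebibliography}
\end{document}
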